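\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\dd}{{\sf d}}

\title{All elementary angular potentials for superintegrable models on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Superintegrable systems separating in (geodesic) polar coordinates on 2D spaces of constant curvature have a radial potential of oscillator or generalised Kepler type. Their angular potential solves a transcendental equation containing an arbitrary function $G$. In the generalised Kepler case, the elementary solutions found so far form families with at most two parameters. We describe all elementary solutions and show that they are dense among the smooth ones. We give a necessary and sufficient condition for an elementary $G$ to generate an elementary potential. We also list all models in which both the potential and a third constant of motion are elementary. In particular, the elliptic integrals met in earlier work cannot be avoided.
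\end{abstract}

\section{Introduction}

A Hamiltonian separating in (geodesic) polar coordinates on a surface of constant curvature $k$ has the form
\begin{equation}\label{H}
H_k=\frac{p_r^2}{2}+\frac{l}{s_k^2(r)}+a_k(r),\qquad l=\frac{p_\varphi^2}{2}+c(\varphi),
\end{equation}
where $s_k(r)=\sin(\sqrt k\,r)/\sqrt k$ and $s_0(r)=r$. It is integrable, and its bounded motions lie on the tori $H_k=E$, $l=L$. It is superintegrable when a combination $mJ_r+nJ_\varphi$ of the radial and angular actions, with positive integers $m,n$, depends on $E$ alone.

This condition was solved by Onofri and Pauri on the plane \cite{OP} and by Gonera and Kaszubska for any $k$ \cite{GK}. With $u_k=s_k'/s_k$, the radial potential is of oscillator type, $a_k=\gamma u_k^2+\omega/u_k^2$, or of generalised Kepler type,
\begin{equation}\label{ak}
a_k=Bu_k^2-u_k\sqrt{D+Fu_k^2}.
\end{equation}
We absorb the minimal value of $c$ into $B$, assume $B>\sqrt F\geq0$ and that bounded motions exist, and put
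\[
b_\pm=\sqrt{B\pm\sqrt F},\qquad \nu=n/m .
\]
The angular potential is continuous on an open interval $I$ and vanishes at one point $\varphi_0$. It is strictly monotone on either side of $\varphi_0$ and tends to infinity at the ends of $I$. Superintegrability means that the inverses of its two branches are
\begin{equation}\label{implicit}
\varphi_\pm(c)=G(c)\pm\tfrac12 w(c),
\end{equation}
where the width of the well is
\begin{equation}\label{w}
w(c)=\frac1\nu\arccos\frac{b_+b_--c}{\sqrt{(c+B)^2-F}}
=\frac1\nu\Big(\arctan\frac{\sqrt c}{b_+}+\arctan\frac{\sqrt c}{b_-}\Big),
\end{equation}
and $G$ is any function that keeps the branches monotone. We call such potentials \emph{admissible}.

We use the following conventions.
\begin{itemize}
\item The oscillator type with $\gamma>0$ leads to (\ref{implicit}) and (\ref{w}) with $b_\pm=\sqrt\gamma$ and $\nu=2n/m$. All three theorems below cover it too.
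\item The interval $I$ has length $\pi/\nu$; if this exceeds $2\pi$, one works on a covering of the punctured surface. Convexity of $c$ is not required. We call $c$ \emph{regular} if it is smooth, $c''(\varphi_0)>0$, and it has no other critical point.
\item \emph{Elementary} has Liouville's meaning: obtained from the variables and complex constants by finitely many algebraic operations, exponentials and logarithms. The notion is local and refers to analytic functions near a generic point. A potential is elementary if both its branches are.
\end{itemize}

Equation (\ref{implicit}) has been solved for a few choices of $G$. A constant $G$ was used in \cite{OP}. C.~Gonera and J.~Gonera \cite{GG} took $\cos2\nu G=\alpha\cos\nu w+\beta$ and obtained a family containing the TTW \cite{TTW} and PW \cite{PW} models. Gonera, Gonera, de Lucas, Szczesek and Zawora \cite{More} found a second two-parameter family from
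\begin{equation}\label{old}
\cos2\nu G=\frac{\alpha c+\beta}{\sqrt{(c+B)^2-F}},
\end{equation}
and expressed its third constant of motion through elliptic integrals. They also pointed out that no criterion for choosing $G$ was available. The extensive work on integrals polynomial in the momenta (see, e.g., \cite{EWY}) does not reach these models, since for $F\neq0$ the planar system has no third integral of that kind, as recalled in \cite{GG}. In the related one-dimensional problem, the \emph{rational} isochronous and isoperiodic potentials were classified in \cite{CV,ACMP}.

The present note replaces the search for suitable $G$ by a classification. In Section 2 we describe all elementary admissible potentials (Theorem \ref{T1}) and give the missing criterion for $G$ (Theorem \ref{T2}). In Section 3 we determine which of these models have an elementary third constant of motion (Theorem \ref{T3}). Both sections contain explicit families with arbitrarily many parameters. The longer arguments are given in Appendices A and B.

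\section{The angular potentials expressible in elementary functions}

We first invert (\ref{w}). Let $t=\pm\sqrt c$ have the sign of $\varphi-\varphi_0$, and put $\delta=\arctan(t/b_+)+\arctan(t/b_-)$. Then $(b_+b_--t^2)\sin\delta=(b_++b_-)\,t\cos\delta$, so that
\begin{equation}\label{T}
t=T(\delta)\equiv\frac{2b_+b_-\sin\delta}{(b_++b_-)\cos\delta+\sqrt{(b_++b_-)^2\cos^2\delta+4b_+b_-\sin^2\delta}} .
\end{equation}
The function $T$ is an odd analytic diffeomorphism of $(-\pi,\pi)$ onto the real line.

Let $\sigma$ be the map exchanging the two points of $I$ at which $c$ takes the same value. It is a continuous decreasing involution, and (\ref{implicit}) says that $\nu(\varphi-\sigma(\varphi))=\delta$. Hence
\begin{equation}\label{explicit}
c(\varphi)=T\big(\nu(\varphi-\sigma(\varphi))\big)^2 .
\end{equation}
Conversely, let $\sigma$ be any continuous decreasing involution of an open interval of length $\pi/\nu$. Then $\nu(\varphi-\sigma(\varphi))$ increases from $-\pi$ to $\pi$ and changes sign under $\sigma$, so (\ref{explicit}) is admissible. This use of involutions is borrowed from the theory of isochronous potentials, where it is due to Zampieri \cite{Z}; see also \cite{CMV,GZ}.

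Call a finite composition of algebraic functions, exponentials and logarithms of one variable a \emph{chain}. Ritt's theorem \cite{Ritt} states that an elementary function with an elementary inverse is a chain. A convenient supply of chains on $I=(0,\pi/\nu)$ is
\begin{equation}\label{h}
h_{j,\rho}(\varphi)=\varphi+\frac{2}{j\nu}\arctan\frac{\rho\sin j\nu\varphi}{1-\rho\cos j\nu\varphi},
\qquad j=1,2,\dots,\quad |\rho|<1 .
\end{equation}
This map acts on $z=e^{ij\nu\varphi}$ by $z\mapsto(z-\rho)/(1-\rho z)$, so its inverse is $h_{j,-\rho}$. For fixed $j$ these maps form the flow of the vector field $\sin(j\nu\varphi)\,\partial_\varphi$. From any number of them we build the involution
\begin{equation}\label{sigma}
\sigma(\varphi)=h^{-1}\Big(\frac\pi\nu-h(\varphi)\Big),\qquad h=h_{j_1,\rho_1}\circ\dots\circ h_{j_N,\rho_N}.
\end{equation}

\begin{theorem}\label{T1}
The elementary admissible potentials are exactly the functions (\ref{explicit}) for which $\sigma$, restricted to one side of its fixed point, is a chain. The potentials given by (\ref{explicit})--(\ref{sigma}) are elementary and analytic on $I=(0,\pi/\nu)$. They approximate every regular admissible potential on $I$, with any finite number of derivatives, uniformly on compact sets.
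\end{theorem}

\begin{proof}
If $c$ is elementary, then $\sigma=\varphi\mp w(c(\varphi))$ is elementary on both sides of $\varphi_0$. These two restrictions are mutually inverse, so Ritt's theorem applies. Conversely, the inverse of a chain is a chain, and (\ref{explicit}) is then elementary on both sides. The second assertion is clear from the formulae.

For a regular potential, $t$ is a smooth coordinate on $I$, so its involution $\tilde\sigma$ is a diffeomorphism. The diffeomorphism $\tilde h=(\varphi-\tilde\sigma+\pi/\nu)/2$ of $I$ satisfies $\tilde\sigma=\tilde h^{-1}(\pi/\nu-\tilde h)$. On any compact $\tilde\sigma$-invariant interval, $\tilde h$ agrees with a compactly supported diffeomorphism. Joining the latter linearly to the identity exhibits it as the time-one map of a smooth, compactly supported, time-dependent vector field. The sine series of this field converges with all derivatives. Truncating the series and applying the Lie--Trotter product formula, we approximate the diffeomorphism in any $C^p$ norm by compositions of the flows (\ref{h}). The corresponding involutions and potentials converge as well.
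\end{proof}

For example, take a single factor with odd $j$. Since $h_{j,\rho}(\pi/\nu-\varphi)=\pi/\nu-h_{j,-\rho}(\varphi)$, we obtain, after renaming $\rho$,
\[
c(\varphi)=T\Big(2\nu\varphi-\pi+\frac2j\arctan\frac{\rho\sin j\nu\varphi}{1-\rho\cos j\nu\varphi}\Big)^2 .
\]
For $j=1$ and $F=0$ this is the P\"oschl--Teller potential $B(\cos\nu\varphi-\rho)^2/\sin^2\nu\varphi$ of the PW model.

We now turn to the choice of $G$. If both $G$ and $c$ are elementary, then $\varphi_+$, $\varphi_-$ and their difference $w$ are all chains in $c$. This is very restrictive.

\begin{theorem}\label{T2}
Let $G$ be an elementary function generating an admissible potential. This potential is elementary if and only if
\begin{enumerate}[(I)]
\item $G$ is an algebraic function of $w$, or
\item $e^{\kappa G}$ is an algebraic function of $e^{\kappa w}$ for some real or purely imaginary $\kappa\neq0$.
\end{enumerate}
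\end{theorem}

In case (I), each $\varphi_\pm$ is a nonconstant algebraic function of $w$, so $w$ is algebraic in $\varphi$. In case (II), $e^{\kappa w}$ is likewise algebraic in $e^{\kappa\varphi}$. In both cases $c=T(\nu w)^2$ is elementary. The necessity is proved in Appendix A.

The families of \cite{GG,More} are of type (II) with $\kappa=2i\nu$. The other possibilities also occur. The function $G=\lambda w^2$, with $0<|\lambda|<\nu/4\pi$, is of type (I), and $G=-\kappa^{-1}\log\cosh(\kappa w/2)$ is of type (II) with any real $\kappa\neq0$. Both satisfy $|dG/dw|<1/2$, and they give, respectively,
\[
c=T\Big(\nu\,\frac{\sqrt{1+16\lambda\varphi}-1}{4\lambda}\Big)^2,\qquad
c=T\Big(\frac\nu\kappa\log\big(2e^{-\kappa\varphi}-1\big)\Big)^2 .
\]
On the other hand, a nonconstant $G$ algebraic in $c$ never gives an elementary potential (see the end of Appendix A).

The proof of Theorem \ref{T2} uses only the fact that $w$ is a chain. The same criterion therefore holds for isochronous potentials, where $w$ is proportional to $\sqrt c$. The Stillinger and Dorignac potentials discussed in \cite{GZ} are then of types (I) and (II), respectively.

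\section{Superintegrability and the third constant of motion}

The angular action depends only on the width (\ref{w}):
\[
J_\varphi=\frac{\sqrt2}{\pi}\int_0^L\sqrt{L-c}\;dw(c)=\frac1{\sqrt2\,\nu}\sum_\pm\Big(\sqrt{L+b_\pm^2}-b_\pm\Big).
\]
The radial action of (\ref{ak}) is a function of $E$ minus $\frac1{\sqrt2}\sum_\pm\sqrt{L+b_\pm^2}$ \cite{GG}. Thus $mJ_r+nJ_\varphi$ depends on $E$ alone for all the potentials of Section 2.

Following \cite{GG,More}, put $\eta=p_\varphi/\sqrt2$, so that $\eta^2=L-c$, and define
\begin{equation}\label{phase}
Z=\int\frac{d\varphi}{\eta},\qquad Y=\int\frac{\sqrt2\,dr}{s_k^2\,p_r},\qquad
\Phi=\frac m{\sqrt2}\,\frac{dL}{dJ_\varphi}\,(Z-Y),
\end{equation}
with the integrals taken at fixed $E$ and $L$. Both $Z$ and $Y$ have time derivative $\sqrt2/s_k^2$, so $\Phi$ is conserved. It changes by $2\pi m$ and $-2\pi n$ along the two basic cycles of a torus. Hence $e^{i\Phi}$ is a single-valued third constant of motion.

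The integral $Y$ is always elementary \cite{More}. The integral $Z$ need not be, and one may ask whether another choice of the third constant would be simpler. The next theorem settles both points.

\begin{theorem}\label{T3}
For an elementary admissible potential the following are equivalent.
\begin{enumerate}[(a)]
\item On some open set of bounded motions there is a constant of motion which is elementary in $(r,\varphi,p_r,p_\varphi)$ and functionally independent of $H_k$ and $l$.
\item The constant $e^{i\Phi}$ is elementary on each branch of the potential.
\item Either $G=G_0+\lambda w$ with constants $G_0$ and $\lambda$, or
\begin{equation}\label{product}
e^{iN\nu G(c)}=\prod_{j=1}^pR_j\big(\sqrt{c-z_j}\,\big)
\end{equation}
for a positive integer $N$, complex numbers $z_j$ and rational functions $R_j$.
\end{enumerate}
Moreover, every admissible potential satisfying (c) is elementary.
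\end{theorem}

Assume (c). Since $c$ is algebraic in $e^{i\nu w}$, the function $G$ is of type (I), or of type (II) with $\kappa=i\nu$. So the potential is elementary. Furthermore, $dG/dc$ and $dw/dc$ belong to the space of finite sums
\begin{equation}\label{S}
\mathcal S=\mC(c)+\sum_{z\in\mC}\mC(c)\sqrt{c-z}.
\end{equation}
Thus $Z$ is a sum of integrals of rational functions of $\sqrt{c-z}$ and $\sqrt{L-c}$. These are integrals on conics, which gives (b). Clearly (b) implies (a). The implication from (a) to (c) is proved in Appendix B.

As a first application, consider the family (\ref{old}) with $F>0$. Here
\[
2\nu\frac{dG}{dc}=\pm\frac{(\alpha B-\beta)(c+B)-\alpha F}{\big((c+B)^2-F\big)\sqrt Q},\qquad
Q=(c+B)^2-F-(\alpha c+\beta)^2 .
\]
For $|\alpha|<1$, the polynomial $Q$ is quadratic with discriminant $4(\alpha B-\beta)^2+4(1-\alpha^2)F>0$. Square roots of distinct monic squarefree polynomials are linearly independent over $\mC(c)$, so $dG/dc\notin\mathcal S$ unless $\alpha=\beta=0$. For $|\alpha|=1$, $Q$ has degree at most one and (\ref{product}) holds with $N=4$. Therefore \emph{a model of \cite{More} with $F>0$ has an elementary third constant if and only if $|\alpha|=1$ or $\alpha=\beta=0$.}

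As a second application, take
\begin{equation}\label{Garg}
G(c)=G_0+\frac1{2\nu}\sum_{j=1}^pq_j\arg(c+\zeta_j),\qquad q_j\in\mQ,\quad {\rm Re}\,\zeta_j>0,
\end{equation}
which is of the form (\ref{product}). If $|dG/dc|<\frac12\,dw/dc$ for $c>0$, then $\varphi=\delta(t)/2\nu+G(t^2)$ has a positive derivative in $t$, so the potential is admissible and analytic. Since $dw/dc\geq{\rm const}\,(1+c)^{-3/2}$, this holds whenever the ${\rm Im}\,\zeta_j$ are small enough. Differentiation at fixed $L=\eta^2+t^2$ verifies that
\begin{equation}\label{Zexp}
Z=\frac1{2\nu}\sum_\pm\frac{\arg\big(b_\pm\eta+it\sqrt{L+b_\pm^2}\,\big)}{\sqrt{L+b_\pm^2}}
-\frac1\nu\sum_{j=1}^pq_j\,{\rm Im}\,\frac{{\rm artanh}\big(\eta/\sqrt{L+\zeta_j}\,\big)}{\sqrt{L+\zeta_j}} .
\end{equation}
For $p=q_1=1$, the quantity $e^{4i\nu\varphi}$ is a rational function of $t$ of degree at most four, so $c$ is expressible by radicals in it.

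The models (\ref{Garg}) also approximate every regular model on compact sets of angles. Indeed, for a regular potential $G(t^2)$ is smooth and even in $t$, so $G$ is smooth on $[0,\infty)$. Cutting off $dG/dc$ at large $c$ preserves admissibility and makes $G$ a smooth function of $x=1/(1+c)\in[0,1]$. Now $\arg(c+\zeta)={\rm Im}\log(1+(\zeta-1)x)$. The closure of the functions (\ref{Garg}) in $C^\infty[0,1]$ is a real vector space, and directional derivatives at $\zeta=1$ show that it contains all powers of $x$. So it is the whole space. Finally, an error $\epsilon$ in $C^1[0,1]$ changes $dG/dc$ by at most $\epsilon(1+c)^{-2}$, which preserves admissibility for small $\epsilon$.

\section{Summary}

We have classified the elementary angular potentials of the superintegrable systems (\ref{H}), for any curvature and for both radial types. They are given by (\ref{explicit}), with an involution which is a chain on each side of its fixed point. An elementary $G$ produces one of them precisely when it is algebraically related to the width $w$, either directly or after exponentiation. An elementary third constant of motion exists precisely when $G$ is affine in $w$ or has the form (\ref{product}). Even this smaller class is dense among the regular models.

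\section*{Appendix A}

We work in the field $M$ of germs of meromorphic functions at a generic value of $c$; a prime denotes $d/dc$. We use Ax's theorem \cite{Ax}: \emph{if $y_1,\dots,y_N$, $N\geq1$, are linearly independent over $\mQ$ modulo constants, then $\mC(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N+1$ over $\mC$.} The forms $\omega(y)$ below also come from \cite{Ax}.

Define a graph as follows. A vertex $[x]$ is a class of nonconstant elements of $M$ under algebraic dependence over $\mC$. An edge is a nonconstant holomorphic germ $y$, taken up to $y\mapsto qy+{\rm const}$ with $0\neq q\in\mQ$. Its tail is $[y]$ and its head is $[e^y]$. If one function is a chain in another, their vertices lie in the same component.

Let $\dd$ be the K\"ahler differential of $M$ over $\mC$. Elements of $M$ are algebraically independent exactly when their differentials are linearly independent over $M$. Differentiating a polynomial relation shows that $\theta_{[x]}=\dd x/x'$ depends only on the vertex $[x]$. The form
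\begin{equation}\label{omega}
\omega(y)=\dd y-e^{-y}\,\dd e^y=y'\big(\theta_{[y]}-\theta_{[e^y]}\big)
\end{equation}
is $\mQ$-linear in $y$ and vanishes on constants.

\begin{lemma}\label{L1}
In a finite connected subgraph, let the vertices have transcendence degree $d$, and let the edges span, modulo constants, a $\mQ$-space $V$ of dimension $N\geq1$. Then $d=N+1$. Moreover, a relation $\sum_ef_e\,\omega(y_e)=0$ with $f_e\in M$ implies $\sum_ef_e\,\ell(y_e)=0$ for every linear functional $\ell:V\to\mQ$.
\end{lemma}

\begin{proof}
The $\theta_v$ span a space of dimension $d$, and the functional $\dd x\mapsto x'$ equals $1$ on each of them. So their differences span a space of dimension $d-1$. By connectedness and (\ref{omega}), this space is spanned by the images under $\omega$ of a basis of $V$. Hence $d-1\leq N$, and Ax's theorem gives equality. These images are therefore linearly independent over $M$, which is the second claim.
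\end{proof}

\begin{lemma}\label{L2}
Let $v_0,\dots,v_s$ be a walk whose consecutive edges $y_1,\dots,y_s$ are distinct. Then its vertices are algebraically independent, and its edges are linearly independent over $\mQ$ modulo constants. In particular, the graph is a forest.
\end{lemma}

\begin{proof}
By Lemma \ref{L1} the two assertions are equivalent, and they hold for $s=1$. We use induction. Suppose that $\sum q_iy_i$ is constant, with rational $q_i$ not all zero. Then $q_1\neq0$, since $y_2,\dots,y_s$ are independent. Applying $\dd$ to this relation and to its exponential gives
\[
\sum_iq_iy_i'\,\theta_{[y_i]}=0,\qquad \sum_iq_iy_i'\,\theta_{[e^{y_i}]}=0 .
\]
In one of these sums the first edge contributes at $v_1$. That sum involves only the independent vertices $v_1,\dots,v_s$, so the coefficient of $\theta_{v_1}$ vanishes. This coefficient is $q_1y_1'$ or $q_1y_1'+q_2y_2'$. The first is nonzero, and the second vanishes only if the first two edges coincide.
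\end{proof}

A related normal form theorem, for compositions of M\"obius maps, exponentials and logarithms, was obtained by Panazzolo \cite{Pan}. The main step for us is the following.

\begin{lemma}\label{L3}
Let $x_1+x_2+x_3=0$, with the $x_i$ nonconstant and the $[x_i]$ in one component. Then either $[x_1]=[x_2]=[x_3]$, or $[e^{\kappa x_1}]=[e^{\kappa x_2}]=[e^{\kappa x_3}]$ for some complex $\kappa\neq0$.
\end{lemma}

\begin{proof}
If two of the vertices coincide, all three do. Suppose they are distinct. Being algebraically dependent, they do not lie on one path, by Lemma \ref{L2}. They are therefore the ends of three legs of positive length issuing from a vertex $v$.

Let $K_0$ be the field of elements of $M$ algebraic over $v$. Let $K_i$ be the field of elements algebraic over the vertices of the $i$-th leg, $v$ included. Two legs form a path, so $K_i\cap K_j=K_0$ for $i\neq j$. If an edge $y$ meets a vertex $[x]$, then $x'/y'$ is algebraic over $\mC(x)$. Multiplying such ratios along a leg shows that $x_i'/y_e'\in K_i$ for every edge $e$ of leg $i$.

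Since $\sum\dd x_i=0$ and $\sum x_i'=0$, we have
\[
0=\sum_ix_i'\big(\theta_{[x_i]}-\theta_v\big)=\sum_i\ \sum_{e\in{\rm leg}\,i}\pm\frac{x_i'}{y_e'}\,\omega(y_e).
\]
Fix an edge $e$ of leg 1. By Lemma \ref{L2} there is a functional $\ell$ equal to $1$ on $y_e$ and to $0$ on all other edges of legs 1 and 3. Lemma \ref{L1} then gives $x_1'/y_e'\in K_2$. Thus $x_1'/y_e'\in K_0$ for every edge of leg 1.

Let $e$ now be the edge meeting $[x_1]$. The ratio $x_1'/y_e'$ is algebraic over each of the independent vertices $[x_1]$ and $v$, so it is constant. Hence $y_e=\kappa_1x_1+{\rm const}$. Suppose the leg has a next edge $f$. Then $y_f'/y_e'$ lies in $K_0$ and is algebraic over the common vertex of $e$ and $f$, so it too is constant. The tail of $f$ would then be $[x_1]$, which is impossible. So the leg is a single edge, and $v=[e^{\kappa_1x_1}]$. In the same way $v=[e^{\kappa_ix_i}]$ for $i=2,3$.

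The four vertices have transcendence degree three. By Lemma \ref{L1}, some nontrivial rational combination $\sum q_i\kappa_ix_i$ is constant. As $x_1,x_2$ are independent, the three numbers $q_i\kappa_i$ have a common value $\kappa\neq0$. Then $[e^{\kappa x_i}]=v$ for each $i$.
\end{proof}

We can now complete the proof of Theorem \ref{T2}. If $G$ and the potential are elementary, then $\varphi_\pm(c)$ are elementary with elementary inverses. By Ritt's theorem, $[\varphi_\pm]$ lie in the component of $[c]$. So does $[w]$, because $[e^{i\nu w}]=[c]$. Lemma \ref{L3}, applied to $\varphi_+-\varphi_--w=0$, gives (I), or (II) with a complex $\kappa$.

If (I) fails, then $[\varphi_+]\neq[w]$. All our functions are real, so (II) also holds with $\bar\kappa$. The path from $[w]$ to $[\varphi_+]$ is unique, so the edges $\kappa w$ and $\bar\kappa w$ coincide. Thus $\bar\kappa/\kappa$ is rational, that is, $\bar\kappa=\pm\kappa$. \qed

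Finally, let $G$ be nonconstant and algebraic in $c$. Then (I) fails, because $[w]\neq[c]$. Under (II), the edges $\kappa G$, $\kappa w$, $i\nu w$ would form a closed walk of length three, which a forest does not contain.

\section*{Appendix B}

We prove that (a) implies (c) in Theorem \ref{T3}. Two known results are used.
\begin{itemize}
\item Liouville's theorem, in the form given in \cite{R69}: if an element of a differential field of characteristic zero has a primitive in an elementary extension, then it equals $v_0'+\sum\lambda_iv_i'/v_i$. Here the $\lambda_i$ are algebraic over the constants of the field, and the $v_i$ lie in the field extended by the $\lambda_i$.
\item Risch's theorem \cite{R76}: if a primitive of an elementary function is obtained by applying the implicit function theorem to a system of elementary equations, then it is elementary. (See \cite{JK} for a recent treatment, with applications to one-dimensional motion at a fixed energy.)
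\end{itemize}
Let $\varphi=\varphi(c)$ be a branch over which (a) holds; a prime again denotes $d/dc$. Let $K$ be any elementary tower over $\mC(\varphi)$ containing $c$.

\medskip\noindent\emph{Step 1. The integral $Z$ is elementary.}
In the variables $(r,\varphi,E,L)$, the constant in (a) is elementary, and it is a function of $E$, $L$ and $Z-Y$ that depends on the last argument. For generic fixed $E$ and $L$, its level set defines $r(\varphi)$ implicitly, and $Z=Y(r(\varphi))+{\rm const}$. By Risch's theorem, $Z$ is elementary in $\varphi$.

The differential field $K$ is defined over a countable algebraically closed subfield of $\mC$. Choose $L$ transcendental over this subfield, and apply Liouville's theorem to the field generated over it by $L$, $\eta$ and the generators of $K$. This gives
\begin{equation}\label{Liou}
\frac{\varphi'}{\eta}=v_0'+\sum_i\lambda_i\frac{v_i'}{v_i},
\end{equation}
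in which $L$ may now be regarded as an indeterminate. The $\lambda_i$ are algebraic over $\mC(L)$, and the $v_i$ are algebraic over $K(L)$.

\medskip\noindent\emph{Step 2. Variation of the constants in the tower.}
Let $y_1,\dots,y_N$ correspond to the transcendental steps of $K$, each of which adjoins $y_j$ or $e^{y_j}$. The forms $\dd\varphi,\omega(y_1),\dots,\omega(y_N)$ are a basis of the differentials of $K$. The functional $\dd x\mapsto x'$ kills every $\omega(y_j)$, so $\dd\varphi$ can be replaced by $\dd c$. These forms are closed, so the dual derivations $d/dc,\partial_1,\dots,\partial_N$ commute. An element of $K$ is algebraic in $c$ exactly when all the $\partial_j$ kill it. (This is an algebraic form of Liouville's device of varying parameters.)

We claim that \emph{each $\partial_j\varphi$ is algebraic in $c$}. Put $\partial_jL=0$ and apply $\partial_j$ to (\ref{Liou}). The right side becomes the derivative of $\partial_jv_0+\sum\lambda_i\partial_jv_i/v_i$. Taking the trace to $K(L,\eta)$ and then the part odd in $\eta$, we get $(\partial_j\varphi)'/\eta=(g\eta)'$ with $g\in K(L)$. That is,
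\begin{equation}\label{g}
(\partial_j\varphi)'=(L-c)g'-\tfrac12g .
\end{equation}
The left side is independent of $L$. Suppose that $g$ has a pole of order $s$ at $L=z$, with $z$ algebraic over $K$ and $z'\neq0$. If $z\neq c$, the right side has a pole of order $s+1$ there. If $z=c$, it has a pole of order $s$, because $s-\frac12\neq0$. So all poles are at constants, and
\[
g=\sum_{s\geq0}g_sL^s+\sum_{z\in\mC}\ \sum_{s\geq1}\frac{g_{z,s}}{(L-z)^s}
\]
with finitely many terms. Comparing coefficients in (\ref{g}) gives, for $s\geq1$,
\[
g_{s-1}'=cg_s'+\tfrac12g_s,\qquad (c-z)g_{z,s}'+\tfrac12g_{z,s}=g_{z,s+1}',
\]
together with $(\partial_j\varphi)'=-cg_0'-\frac12g_0+\sum_zg_{z,1}'$. By descending induction, each $g_s$ is a polynomial in $c$, and each $g_{z,s}$ is a linear combination of $(c-z)^{-1/2},(c-z)^{-3/2},\dots$. Hence $\partial_j\varphi$ is a polynomial plus $\sum_zg_{z,1}$, which proves the claim.

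\medskip\noindent\emph{Step 3. The function $G$ is elementary.}
Write $\partial_j\varphi=\sum_aC_{ja}f_a$, where the $f_a$ are a basis of the $\mC$-span of the $\partial_j\varphi$. Their Wronskian is nonzero. So there are linear differential operators $P_a$ in $d/dc$, with coefficients in $K$ algebraic in $c$, such that $P_af_b=\delta_{ab}$. The elements $u_a=P_a\varphi$ satisfy $\partial_ju_a=C_{ja}$. Therefore $u_a'$ and $\varphi-\sum f_au_a$ are killed by all the $\partial_j$, and are algebraic in $c$. Moreover,
\[
u_a'\,\dd c=\dd u_a-\sum_jC_{ja}\,\omega(y_j).
\]
This is an identity of rational forms on a variety with function field $K$, and its right side is a sum of exact and logarithmic forms. Restricting it to a generic algebraic curve shows that the algebraic function $u_a'(c)$ has an elementary primitive. Thus $u_a$, $\varphi$ and $G$ are elementary in $c$.

\medskip\noindent\emph{Step 4. Either $G=G_0+\lambda w$, or $e^{i\nu G}$ is algebraic in $c$.}
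Theorem \ref{T2} now applies. Put $\xi=w$ in case (I) and $\xi=e^{\kappa w}$ in case (II), and enlarge $K$ so that it contains $w$ and $\xi$. The function $\rho=\varphi'/w'$ is algebraic in $\xi$.

Suppose that $\xi$ is transcendental over $\mC(c)$, and choose $j$ with $\partial_j\xi\neq0$. The quotient $\epsilon=\partial_j\xi/(d\xi/dw)$ has derivative $\partial_jw'=0$, so it is a nonzero constant. On functions algebraic in $\xi$ we have $\partial_j=\epsilon\,d/dw$. Hence $(\partial_j\varphi)'=w'\partial_j\rho=\epsilon\rho'$, and $\rho$ is algebraic in $c$ by Step 2. Being algebraic in each of the independent elements $c$ and $\xi$, it is constant. This gives $G=G_0+\lambda w$.

Otherwise $[\xi]=[c]$, and we are in case (II). The edges $\kappa w$ and $i\nu w$ join the same vertices, so $\kappa\in i\nu\mQ$ by Lemma \ref{L2}. Thus $e^{i\nu G}$ is algebraic in $c$, and so is $\psi=G'$. We assume this from now on.

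\medskip\noindent\emph{Step 5. The function $\psi$ belongs to the space $\mathcal S$ of (\ref{S}).}
By (\ref{Liou}) and Step 3, $\int\psi\,dc/\eta$ is elementary over $\mC(c,L)$. Apply Liouville's theorem and specialise $L$. For all but finitely many complex $L$, we obtain $\psi\,dc/\eta=dv_0+\sum\lambda_i\,dv_i/v_i$ on the compact Riemann surface of $(c,\psi,\eta)$. If the number of terms is minimal, the divisors of the $v_i$ are linearly independent, so the $\lambda_i$ are rational combinations of the residues. Hence every period is $2\pi i$ times a rational combination of the residues.

Expanding $1/\eta$ at the poles of $\psi\,dc$ and at infinity shows that the residues, as functions of $L$, lie in
\[
\mathcal R={\rm span}_{\mC}\big\{L^s,\ (L-\tilde z)^{-1/2-s}:\ s=0,1,\dots,\ \tilde z\in\mC\big\}.
\]
There are only countably many rational combinations. So a period that depends analytically on $L$ agrees with one of them on an uncountable set, and therefore belongs to $\mathcal R$.

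Let $\psi=\sum_\mu\psi_\mu(c-z)^\mu$ be the Puiseux series of any branch at a finite point $z$. For $L$ near $z$, go once around the circle $|c-z|=|L-z|$ starting at $c=L$, and return along the same path with $\eta$ replaced by $-\eta$. This is a closed cycle. Half of its period is
\begin{equation}\label{period}
\sum_\mu\psi_\mu\beta_\mu(L-z)^{\mu+1/2},\qquad
\beta_\mu=-\frac{2i\pi^{3/2}e^{i\pi\mu}}{\Gamma(-\mu)\Gamma(\mu+3/2)} .
\end{equation}
Indeed, for $\mu>-1$ collapsing the circle gives $\beta_\mu=(e^{2\pi i\mu}-1)\int_0^1x^\mu(1-x)^{-1/2}dx$, and $\beta_\mu$ is entire in $\mu$.

Elements of $\mathcal R$ contain only integer and half-integer powers of $L-z$, while $\beta_\mu\neq0$ for $2\mu\notin\mathbb Z$. So $\psi_\mu=0$ unless $2\mu\in\mathbb Z$. Let $\chi$ be the sum of the terms of $\psi$ with $\mu=-\frac12,\frac12,\frac32,\dots$. The integer powers in (\ref{period}) add up to $-2\mathcal A\chi$, where
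\[
\mathcal A\chi=\int_z^L\frac{\chi\,dc}{\sqrt{L-c}} .
\]
Hence $\mathcal A\chi$ is a polynomial plus a combination of the functions $(L-\tilde z)^{-1/2-s}$ with $\tilde z\neq z$.

The transform $\mathcal A$ is injective, maps $\mC[c]/\sqrt{c-z}$ onto $\mC[L]$, and satisfies
\[
\mathcal A\,\frac{\sqrt{z-\tilde z}}{(c-\tilde z)\sqrt{c-z}}=\frac{\pi}{\sqrt{L-\tilde z}} .
\]
This formula and its derivatives in $\tilde z$ show that $\chi\in\mC(c)\sqrt{c-z}$. The finitely many terms of $\psi$ with $\mu=-\frac32,-\frac52,\dots$ lie in the same space. So a turn around $z$ changes any branch of $\psi$ by an element of $\mathcal S$.

Such turns generate the monodromy group, and $\mathcal S$ is stable under continuation. All branches of $\psi$ are therefore congruent modulo $\mathcal S$. Their sum is rational, so $\psi\in\mathcal S$.

\medskip\noindent\emph{Step 6. The product formula.}
The algebraic function $g=e^{i\nu G}$ now satisfies $g'/g=r_0+\sum_{j=1}^pr_j\sqrt{c-z_j}$, with $r_j\in\mC(c)$, distinct $z_j$ and, without loss of generality, $p\geq1$. Take an extension of $\mC(c)$ of finite degree $N$ containing $g$ and these roots. Let $g_0$ and $g_j$ be the norms of $g$ to $\mC(c)$ and to $\mC(\sqrt{c-z_j})$. Taking traces gives
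\[
\frac{g_0'}{g_0}=Nr_0,\qquad \frac{g_j'}{g_j}=\frac N2\big(r_0+r_j\sqrt{c-z_j}\,\big).
\]
Hence $g^N={\rm const}\cdot g_0^{1-p}\prod_jg_j^2$. Absorbing the constant and $g_0^{1-p}$ into the first factor yields (\ref{product}). \qed

\end{document}
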